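\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qedbox}{\hfill$\Box$\vskip 4mm}
\begin{document}
\title{Reducible handle additions and essential surfaces in simple 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a 2-handle attached to a simple 3-manifold $M$ along a
separating slope $\alpha$ produces a reducible or $\partial$-reducible
manifold. We prove that the boundary of every essential surface $Q$ in
$M$ can be isotoped to meet $\alpha$ in at most $-4\chi(Q)$ points,
and in fewer points in the reducible case. It follows that every
separating degenerating slope has distance at most 2 from a separating
reducing slope, and at most 4 from a separating $\partial$-reducing
slope. The bound 2 is attained, both by annular and by toroidal
slopes, in every genus at least four.
\end{abstract}

\section{Introduction}

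A compact orientable 3-manifold without spherical boundary components
is called simple when it contains no essential sphere, disk, annulus
or torus. Let $M$ be simple, and let $F$ be a component of
$\partial M$ with $g(F)\geq2$. Isotopy classes of essential simple
closed curves on $F$ are called slopes. We write $M(\alpha)$ for the
result of attaching a 2-handle along the slope $\alpha$, and call
$\alpha$ degenerating if $M(\alpha)$ is not simple. The geometric
intersection number of $\alpha$ with a system of curves $c$ is written
$\Delta(\alpha,c)$.

An essential surface $Q$ in $M$ is connected, orientable, properly
embedded, incompressible, $\partial$-incompressible and not
$\partial$-parallel. We always assume $\partial Q\neq\emptyset$. Since
$M$ is simple, $\chi(Q)<0$. Our main result holds for all such
surfaces, whatever their genus and boundary curves.

\vskip 2mm
{\bf Theorem 1.} \ Let $\alpha$ be a separating slope on $F$, and let
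$Q$ be an essential surface in $M$.

(1) If $M(\alpha)$ is reducible, then
$\Delta(\alpha,\partial Q)<-4\chi(Q)$.

(2) If $M(\alpha)$ is $\partial$-reducible, then
$\Delta(\alpha,\partial Q)\leq-4\chi(Q)$.
\vskip 2mm

Taking $Q$ from a second handle addition gives the following bounds.

\vskip 2mm
{\bf Theorem 2.} \ Let $\alpha$ and $\beta$ be separating degenerating
slopes on $F$.

(1) If $M(\alpha)$ is reducible, then $\Delta(\alpha,\beta)\leq2$. If
moreover $g(F)\leq3$, then $\Delta(\alpha,\beta)=0$.

(2) If $M(\alpha)$ is $\partial$-reducible, then
$\Delta(\alpha,\beta)\leq4$. If $M(\beta)$ is also
$\partial$-reducible, then $\Delta(\alpha,\beta)\leq2$.
\vskip 2mm

Part (1) is optimal in every genus.

\vskip 2mm
{\bf Theorem 3.} \ For each $g\geq4$ there is a simple manifold $M$,
with separating slopes $\alpha$ and $\beta$ on a boundary component of
genus $g$, such that $\Delta(\alpha,\beta)=2$, $M(\alpha)$ is
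reducible, and $M(\beta)$ contains an essential annulus. The same
holds with an essential torus in place of the annulus.
\vskip 2mm

{\bf Comments on Theorems 1, 2 and 3.}

1. Scharlemann and Wu [SW] bounded the distance between separating
degenerating slopes. For the pairs in Theorem 2 their general bound is
14. They conjectured the bound 5 for basic degenerating slopes, which
include the separating ones [SW, Conjecture 2]. Theorem 2 proves this
for two separating slopes one of which is reducing or
$\partial$-reducing.

2. Let $\alpha$ and $\beta$ be separating, with $M(\alpha)$ reducible.
If $M(\beta)$ is $\partial$-reducible, then $\Delta(\alpha,\beta)=0$
by [SW, Corollary 4.4]. If $M(\beta)$ is reducible, the bound was
lowered to 4 in [ZQL], to 2 in [QZ], and recently to 0 by Guo
[G, Theorem 1.1]. With Theorems 2 and 3, the maximal distance from a
separating reducing slope is now known for all four types of
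separating degenerating slope:
\begin{center}
\begin{tabular}{l|cccc}
$M(\alpha)\ \backslash\ M(\beta)$&reducible&$\partial$-reducible&annular&toroidal\\
\hline
reducible&$0$ [G]&$0$ [SW]&$2$&$2$\\
$\partial$-reducible&$0$ [SW]&$\leq2$&$\leq4$&$\leq4$
\end{tabular}
\end{center}
The genus two case of Theorem 2(1) is due to Taylor [T]. For two
$\partial$-reducing slopes, Li, Qiu and Zhang [LQZ] settled genus two
and obtained the bound 2 when the compressing disks lie on
$\partial M-F$; Lou and Zhang [LZ] proved the bound 8 in general.
Chan-Palomo has studied toroidal additions and toroidal--reducible
pairs. Those papers, cited in [G], were not available to us for
comparison.

3. Like Jaco's handle addition lemma [J], Theorem 1 shows that
$M(\alpha)$ is irreducible and $\partial$-irreducible from the
presence of one surface crossing $\alpha$. Taylor [T] has an
inequality of this kind, with the constant 2 and a lens space
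exception, when $\alpha$ is the suture of a taut sutured structure on
$M$. Tautness fails, for example, when $\partial M=F$ and the two
sides of $\alpha$ have different genera. Theorem 1 needs no such
hypothesis.

4. We do not know whether the constant 4 in Theorem 1, or the bounds
in Theorem 2(2), are optimal. In particular, we do not settle the
conjecture of [QZ] that two separating $\partial$-reducing slopes are
disjoint.

5. The proof uses the signed labels of [ZQL] and [LQZ]. Directing
edges by their labels goes back to Scharlemann [S], and finding
Scharlemann cycles in the faces of a subgraph is a method of Hayashi
and Motegi [HM]. Lemma 3.3 adapts the two-cornered cycles of Lee, Oh
and Teragaito [LOT]. The new steps are the Euler characteristic counts
of Sections 4 and 5, which treat faces of all lengths at once.

\section{Preliminary}

Fix a separating slope $\alpha$ on $F$. Write the 2-handle of
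$M(\alpha)$ as $D^2\times[0,1]$, and let $\tau=\{0\}\times[0,1]$.
Surfaces in $M(\alpha)$ transverse to $\tau$ are isotoped to meet the
2-handle in disks $D^2\times\{t\}$ with $0<t<1$. A reducing sphere is
{\it minimal} if no reducing sphere meets $\tau$ in fewer points.
Minimal compressing disks for $\partial M(\alpha)$ are defined in the
same way.

Let $\hat P$ be a minimal sphere or a minimal disk. Put
$P=\hat P\cap M$, $p=|\hat P\cap\tau|$ and $\gamma=\partial\hat P$.
The components of $\partial P-\gamma$ are called inner.

\vskip 2mm
{\bf Lemma 2.1.} \ $P$ is incompressible and $p\geq1$. If $\hat P$ is
a sphere, then $p\geq3$. If $P$ can be $\partial$-compressed along an
essential arc $e$, then $\hat P$ is a sphere, both ends of $e$ lie on
one component of $\partial P$, and $M(\alpha)$ is
$\partial$-reducible.

{\bf Proof.} \ A compression of $P$ would lower $p$. We have $p\geq1$
because $M$ is simple. For a sphere, $p=1$ would make $F$
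compressible. If $p=2$, then $P$ would be a $\partial$-parallel
annulus, and $\hat P$ would bound a ball.

Consider a $\partial$-compressing disk with boundary $e\cup v$, where
$v\subset\partial M$. If $e$ joins different components of
$\partial P$, they are adjacent on $F$, and the disk gives an isotopy
of $\hat P$ lowering $p$. If both ends of $e$ are on $\gamma$, we
obtain two disks meeting $\tau$ in fewer points, and one of them has
essential boundary. So both ends of $e$ lie on one inner component.

Since $P$ is incompressible, $v$ is not parallel into this component.
Hence $v$ is an essential arc in one of the two sides of $\alpha$, and
it closes up to an essential curve in $\partial M(\alpha)$. The
$\partial$-compression produces a disk bounded by this curve which
meets $\tau$ in fewer than $p$ points. Thus $M(\alpha)$ is
$\partial$-reducible, and $\hat P$ is not a minimal disk.\qedbox

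Let $Q$ be an essential surface and $n=\Delta(\alpha,\partial Q)$. In
proving Theorem 1 we may assume $n>0$. Put $\partial P$ and
$\partial Q$ in minimal position, make $P$ and $Q$ transverse, and
arrange that each circle of $P\cap Q$ is essential in both surfaces.
The arcs of $P\cap Q$ are called {\it edges}. They form a graph
$\Gamma_P$ on $\hat P$ and a system of arcs $\Gamma_Q$ on $Q$.

Choose a direction transverse to $\alpha$, pointing away from $\gamma$
if $\gamma$ is a curve on $F$. Number the inner components
$\partial_1P,\dots,\partial_pP$ in this direction. The disks they
bound in the 2-handle are the {\it inner vertices} $1,\dots,p$ of
$\Gamma_P$. Each has valence $n$. If $\hat P$ is a disk, $\gamma$ is
the vertex $0$. A {\it loop} is an edge with both ends at one inner
vertex. A {\it boundary edge} joins an inner vertex to $\gamma$.

\vskip 2mm
{\bf Lemma 2.2.} \ (1) Every edge is essential in $P$.

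(2) Every edge which is not a loop is essential in $Q$.

(3) Two edges which are not loops cannot be parallel in both $P$ and
$Q$.

{\bf Proof.} \ The boundary of the universal cover of $M$ consists of
planes. Since $M$ is simple, no nontrivial covering transformation
preserves a pair of distinct planes. Since $Q$ is essential, a lift of
an essential arc of $Q$ joins distinct planes. By minimal position, a
line covering a component of $\partial P$ meets a line covering a
component of $\partial Q$ at most once.

(1) If $e$ is inessential in $P$, the ends of a lift of $e$ lie on one
line over $\partial P$, and hence in one plane. So $e$ is inessential
in $Q$, and the two ends also lie on one line over $\partial Q$. These
lines meet twice, a contradiction.

(2) Suppose that an edge $e$, not a loop, cuts off a disk $E$ from
$Q$, and take $E$ innermost with this property. All other edges in $E$
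are loops. An outermost edge in $E$ gives a $\partial$-compression of
$P$. By Lemma 2.1, $\hat P$ is a sphere and $E$ contains a loop.

The curves $\partial Q$ meet the vertices in the periodic order
$1,\dots,p,p,\dots,1$. By (1) and an innermost loop argument, some
vertex has no loop. So the interior of the arc $E\cap\partial Q$
contains at most one of the consecutive pairs $1,1$ or $p,p$. Each
outermost edge in $E$ joins such a pair. Thus there is only one
outermost edge, and all edges in $E$ are parallel. The order of the
vertices is symmetric about that pair, so $e$ is a loop, a
contradiction.

(3) This is essentially [SW, Lemma 2.1]. Suppose $e$ and $e'$ are
parallel in both surfaces. Lift $e$ together with the two rectangles
of parallelism. This gives two lifts of $e'$ joining the same pair of
distinct planes, so the two lifts coincide. Then a line over
$\partial P$ meets a line over $\partial Q$ twice.\qedbox

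\section{Parity rule and Scharlemann cycles}

Orient $Q$, and hence $\partial Q$. Label a point of
$\partial Q\cap\partial_uP$ by $+u$ if $\partial Q$ crosses there in
the chosen transverse direction, and by $-u$ otherwise. Label the
points of $\partial Q\cap\gamma$ by $0$. Because $\alpha$ separates
$F$, the labels on a component of $\partial Q$ which meets $\alpha$
occur in consecutive blocks
\[
-p,\ \dots,\ -1,\ 0,\ \dots,\ 0,\ +1,\ \dots,\ +p .
\]
The number of zeros may vary from block to block, and may be zero.
There are $n/2$ blocks in all. The other components of $\partial Q$
carry only the label $0$. Labels are compared as integers.

\vskip 2mm
{\bf Lemma 3.1 (Parity rule).} \ No edge has the same nonzero label at
both ends.

{\bf Proof.} \ Orient $P$. The two ends of an edge have opposite signs
as intersection points of $\partial P$ and $\partial Q$. Points with
the same nonzero label have the same sign.\qedbox

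Let $G$ be a set of edges. A {\it face} of $G$ is a component $f$ of
$Q$ cut open along $G$. Thus
\[
-\chi(Q)=|G|-\sum_f\chi(f).\eqno(*)
\]
The oriented boundary of $f$ consists of {\it sides}, which are copies
of edges of $G$, of {\it corners}, which are arcs of $\partial Q$, and
possibly of whole components of $\partial Q$. The labels of $f$ are
the labels at the ends of its sides. A side running from the label $x$
to the label $y$ is {\it rising} if $x<y$ and {\it falling} if $x>y$.
By Lemma 3.1, an edge with an end at an inner vertex gives one rising
side and one falling side.

A {\it falling disk} is a disk face, of some set of edges, all of
whose sides are falling. It is a {\it plain disk} if, in addition, its
labels are all positive or all negative, and each of its corners stays
within one block. An edge in the interior of a plain disk cuts it into
two disks. It is falling for one of them, which is again a plain disk.
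So every plain disk contains a plain disk which is a face of
$\Gamma_Q$. We call such a face a {\it Scharlemann cycle}.

This agrees with the usual notion. Each corner of such a face has the
form $(x,x+1)$. Since all sides fall, $x$ cannot increase from one
corner to the next, so it is constant. Hence all sides join the same
two vertices $k$ and $k+1$. There are at least two sides by Lemma
2.2(2). The interior of the face misses $P$, because circles of
$P\cap Q$ are essential.

Let $H_u$ be the part of the 2-handle between the vertices $u$ and
$u+1$. The next lemma is standard; see [CGLS, Lemma 2.5.2] and [W].

\vskip 2mm
{\bf Lemma 3.2.} \ If there is a Scharlemann cycle, then $\hat P$ is a
sphere bounding a punctured lens space $Y$. All Scharlemann cycles lie
in $Y$, and their sides join the same pair of vertices $k,k+1$.

{\bf Proof.} \ Let $\sigma$ be a Scharlemann cycle on $k,k+1$. Tube
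$\hat P$ along $H_k$ and compress along $\sigma$. The result $\hat P'$
is a sphere, or a disk with boundary $\gamma$, meeting $\tau$ in $p-2$
points. By minimality it is a sphere bounding a ball. The region
between $\hat P$ and $\hat P'$ is a twice punctured lens space whose
order is the number of sides of $\sigma$. So $\hat P$ bounds a
punctured lens space $Y$ containing $\sigma$ and $H_k$. As $Y$ is the
side of $\hat P$ missing $\partial M(\alpha)$, it does not depend on
$\sigma$.

The pieces $H_u$ lie alternately inside and outside $Y$. So a
Scharlemann cycle on another pair of vertices would be on a pair
disjoint from $\{k,k+1\}$. The same construction would then give a
punctured lens space in the ball bounded by $\hat P'$, which is
impossible.\qedbox

The edges of a Scharlemann cycle $\sigma$ cut the complement of the
vertices $k,k+1$ in $\hat P$ into rectangles, which we call its
{\it sectors}. Let $R$ be the union of all sectors but one. Extend
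$\sigma$ and $R$ radially to $\tau$ inside the 2-handle, and let
$K(R)$ be the union of the extended disks. It contains
$\tau\cap H_k$, and its regular neighborhood is a punctured lens
space. A sphere bounding a punctured lens space is a reducing sphere,
since $\partial M(\alpha)\neq\emptyset$.

\vskip 2mm
{\bf Lemma 3.3.} \ Every plain disk has a side joining the vertices
$k$ and $k+1$ of Lemma 3.2.

{\bf Proof.} \ Let $E$ be a counterexample which is minimal under
inclusion. Reversing the orientation of $Q$ if necessary, assume its
labels are positive. By minimality, every edge in the interior of $E$
joins $k$ and $k+1$. There is such an edge, because $E$ is not a
Scharlemann cycle. These edges cut $E$ into faces of $\Gamma_Q$, and
the dual graph is a tree.

The falling side of an interior edge is adjacent to corners $(k,k+1)$,
so its face lies in $Y$. The rising side follows a corner $(k-1,k)$
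and precedes a corner $(k+1,k+2)$, so its face lies outside $Y$. Hence
each face in $Y$ is a Scharlemann cycle, and all its sides are
interior to $E$. Each face outside $Y$ has a rising side. Around such
a face, the initial labels of the corners jump from $k-1$ to $k+1$ at
rising sides and do not increase at other sides. The corner $(k,k+1)$
does not occur outside $Y$. So every corner of the face is $(k-1,k)$
or $(k+1,k+2)$.

A leaf $\rho_1$ of the dual tree lies outside $Y$, and it has exactly
one side joining $k$ and $k+1$. Let $\sigma$ be the adjacent
Scharlemann cycle. Let $e_1,\dots,e_r$ be its edges, and let
$\rho_1,\dots,\rho_r$ be the distinct faces on their other sides. Put
\[
Y'=Y\cup H_{k-1}\cup H_{k+1}.
\]
Then $\partial Y'$ has genus two and meets $\tau$ in $p-4$ points. The
$\rho_j$ are disjoint disks outside $Y'$ with boundary on
$\partial Y'$. Each $\partial\rho_j$ crosses each of the curves
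$\partial_kP$ and $\partial_{k+1}P$, always in the same direction. In
particular it is nonseparating.

Suppose two of the curves $\partial\rho_j$ are not parallel in
$\partial Y'$. Compressing along the two disks gives a sphere which
separates $Y$ from $\partial M(\alpha)$ and meets $\tau$ in $p-4$
points. This contradicts minimality. So all the $\partial\rho_j$ lie
in an annulus $C\subset\partial Y'$ bounded by two of them. These two
disks and $C$ form a sphere meeting $\tau$ in at most $p-4$ points, so
it bounds a ball $B$. The ball cannot contain $Y$. Therefore
$B\cap Y'=C$.

Since the crossings are coherent, $\partial_kP\cup\partial_{k+1}P$
cuts $C$ into rectangles, each crossed once by each
$\partial\rho_j$. The rectangle containing $e_j$ runs from the
$P$-side of $\partial_kP$ to the $P$-side of $\partial_{k+1}P$. So it
meets $\partial\rho_1$ in a side joining $k$ and $k+1$, which must be
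$e_1$. Thus one rectangle $R$ contains all of $e_1,\dots,e_r$. It is a
disk with boundary in $P$, so it contains neither of the two tubes of
$\partial Y'$. Hence $R\subset\hat P$, and $R$ is the union of all
sectors of $\sigma$ but one.

Now $B\cap K(R)=R$ is a disk in $\partial B$. So a regular
neighborhood of $K(R)\cup B$ is a punctured lens space. Its boundary
meets $\tau$ in $2+|C\cap\tau|\leq p-2$ points, contradicting
minimality.\qedbox

{\bf Lemma 3.4.} \ At least two sectors of a Scharlemann cycle contain
vertices.

{\bf Proof.} \ Otherwise $R$ can be chosen to contain no vertex. The
boundary of a regular neighborhood of $K(R)$ is then a reducing sphere
meeting $\tau$ twice, whereas $p\geq3$.\qedbox

\section{$\hat P$ is a sphere or $\Gamma_P$ has a loop}

Call a nonempty set $L$ of inner vertices {\it admissible} if

(a) no loop is based at a vertex of $L$;

(b) no edge joins a vertex of $L$ to a vertex greater than $\max L$;

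(c) $L$ contains neither vertex of a Scharlemann cycle.

\noindent Let $G(L)$ be the set of edges with at least one end in $L$.
For an inner vertex $u$, let $d(u)$ be the number of edges joining $u$
to smaller vertices, the vertex $0$ included.

\vskip 2mm
{\bf Lemma 4.1.} \ Let $L$ be admissible. At least $n/2+\chi(Q)$ faces
of $G(L)$ are falling disks. Every side of such a face joins $\min L$
to a smaller vertex.

{\bf Proof.} \ Put $l=\min L$ and $m=\max L$. By (b), all labels of
edges in $G(L)$ lie in $[-m,m]$. Every point labeled $\pm u$ with
$u\in L$ is an end of such an edge. So exactly $n/2$ corners run from
$+m$ to $-m$, and labels do not decrease along any other corner.

Let $b(f)$ be the number of corners of $f$ from $+m$ to $-m$, and let
$r(f)$ be the number of rising sides of $f$. The sides before and
after such a corner are rising. No side is counted twice in this way,
since there is no loop at $m$. Hence $r(f)\geq2b(f)$. It follows that
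\[
r(f)-\chi(f)\geq b(f)
\]
unless $f$ is a falling disk. For a falling disk the left side is $-1$
and $b(f)=0$. Since $\sum r(f)=|G(L)|$, summing and using $(*)$ gives
the first statement.

Let $f$ be a falling disk of $G(L)$, with least label $a$ and greatest
label $a'$. We claim that no $x$ with $|x|\in L$ satisfies $a<x<a'$.
Otherwise follow $\partial f$ from the label $a$ until a label first
exceeds $x$. This happens at the end of a corner, because sides fall.
A corner cannot pass through a point labeled $x$, so this corner
starts at $x$. The preceding side falls to $x$ from a greater label,
contrary to our choice. This proves the claim.

If $a>0$ or $a'<0$, then $f$ is a plain disk. By Lemma 3.3 and (c),
one of its sides has no end in $L$, which is impossible. So
$a\leq0\leq a'$, and the claim gives $-l\leq a$ and $a'\leq l$. Every
side of $f$ therefore has an end at $l$. By (a), its other end is at a
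smaller vertex.\qedbox

{\bf Lemma 4.2.} \ Suppose $L$ is admissible and fewer than $n$ edges
join $L$ to vertices outside $L$. Then $n<-4\chi(Q)$.

{\bf Proof.} \ Let $m=\max L$. For $u\in L$, apply Lemma 4.1 to the
admissible set $\{v\in L\mid v\geq u\}$. Each falling disk has at
least two sides by Lemma 2.2(2), and each edge has only one falling
side. Hence
\[
d(u)\geq n+2\chi(Q)\qquad\mbox{for all }u\in L.
\]
On the other hand,
\[
\sum_{u\in L}d(u)\leq|G(L)|<\frac{n|L|+n}{2},
\]
and $d(m)=n$ by (a) and (b). Therefore $|L|\geq2$ and
\[
\sum_{u\in L-\{m\}}d(u)<\frac n2\,(|L|-1).
\]
Some $u\in L$ has $d(u)<n/2$. Thus $n+2\chi(Q)<n/2$.\qedbox

{\bf Remark 1.} \ If $G(L)$ has no boundary edge, the points labeled
$0$ play no part in these two proofs. We may then reverse the
numbering of the inner vertices before applying Lemma 4.2.
\vskip 2mm

{\bf Proposition 4.3.} \ If $\hat P$ is a sphere, or if $\Gamma_P$ has
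a loop, then $n<-4\chi(Q)$.

{\bf Proof.} \ If there is a Scharlemann cycle, fix one, say $\sigma$,
on the vertices $k,k+1$.

Case 1. $\Gamma_P$ has a loop.

A loop and its base vertex divide $\hat P$ into two parts. One of them
is a disk missing $\gamma$ and the edges of $\sigma$. (By Lemma 3.2,
$\gamma$ and $\sigma$ are not both present.) Within this disk take an
innermost disk cut off by a loop. Let $v$ be the base of that loop,
and let $L$ be the set of vertices inside it. By Lemma 2.2(1),
$L\neq\emptyset$. Conditions (a) and (c) hold. All edges leaving $L$
end at $v$, so there are at most $n-2$ of them. By Remark 1 we may
assume $v<\max L$. Then (b) holds, and Lemma 4.2 applies.

Case 2. $\hat P$ is a sphere and $\Gamma_P$ has no loop.

If there is no Scharlemann cycle, apply Lemma 4.2 to the set of all
vertices. Otherwise at least two sectors of $\sigma$ contain vertices,
by Lemma 3.4. Fewer than $2n$ edges join $k$ or $k+1$ to the other
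vertices. So for one of these sectors, the set $L$ of its vertices is
joined to $\{k,k+1\}$ by fewer than $n$ edges. No other edge leaves
$L$. Since $k$ and $k+1$ are consecutive, Remark 1 allows us to assume
$k+1<\max L$. Then $L$ is admissible, and Lemma 4.2 applies.\qedbox

\section{$\hat P$ is a disk and $\Gamma_P$ has no loop}

In Lemmas 5.1--5.3 we assume that $\hat P$ is a disk and that there is
no loop. By Lemma 3.2 there is no plain disk. Call an inner vertex
{\it good} if any two boundary edges at it are parallel in $P$.

\vskip 2mm
{\bf Lemma 5.1.} \ There is a good vertex which is joined to no
greater inner vertex, or a good vertex which is joined to no smaller
inner vertex.

{\bf Proof.} \ If all inner vertices are good, take the vertex $p$.
Otherwise consider all pairs of nonparallel boundary edges at a common
vertex $c$. Such a pair, together with $c$, divides $\hat P$ into two
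disks, each containing inner vertices. Among all these disks choose
one whose set $L$ of inner vertices is smallest; here $c\notin L$.

Two boundary edges at a vertex of $L$ cut off a disk whose vertices
form a proper subset of $L$. So every vertex of $L$ is good. Each edge
leaving $L$ ends at $c$ or on $\gamma$. If $c<\max L$, take $\max L$.
If $c>\max L$, take $\min L$.\qedbox

{\bf Lemma 5.2.} \ If a good vertex $l$ is joined to no smaller inner
vertex, then $n\leq-4\chi(Q)$.

{\bf Proof.} \ The $d(l)$ edges from $l$ to smaller vertices are
boundary edges, and they are pairwise parallel in $P$. By Lemma 2.2
they are essential and pairwise nonparallel in $Q$. Hence
$d(l)\leq-3\chi(Q)$, and a disk face with sides among them has at
least three sides. Lemma 4.1, applied to $L=\{l,\dots,p\}$, gives
\[
n/2+\chi(Q)\leq d(l)/3\leq-\chi(Q).
\]
This is the required inequality.\qedbox

{\bf Lemma 5.3.} \ If a good vertex $m$ is joined to no greater
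vertex, then $n\leq-4\chi(Q)$.

{\bf Proof.} \ Let $G=G(\{1,\dots,m\})$. Call a side of a face of $G$
{\it straight} if both its labels lie in $[1,m]$ or both lie in
$[-m,-1]$. Give a straight side weight $1$ if it rises and weight $0$
if it falls. Give every other side weight $1/2$. Let $w(f)$ be the
total weight of the sides of $f$. Then $\sum w(f)=|G|$.

Call a corner {\it short} if it is $(x,x+1)$ with $1\leq x<m$ or
$-m\leq x<-1$. Every corner which starts at such an $x$, or ends at
such an $x+1$, is short. In particular, both corners adjacent to a
side of weight $0$ are short.

There are $n/2$ arcs of $\partial Q$ running from a point labeled $+m$
to the next point labeled $-m$. By the hypothesis on $m$, no edge of
$G$ has both ends on these arcs. We mark one corner in each of them as
follows. Let $x_0,\dots,x_{s+1}$ be the ends of edges of $G$ along the
arc, so that $x_0$ is labeled $+m$ and $x_{s+1}$ is labeled $-m$. For
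$1\leq j\leq s$, the other end of the edge at $x_j$ has a label $y_j$
with $0<|y_j|<m$. Take the largest $j\leq s$ such that $j=0$ or
$y_j<0$, and mark the corner from $x_j$ to $x_{j+1}$. Then:

(i) the side before a marked corner ends at $+m$ or starts at a
negative label;

(ii) the side after it starts at $-m$ or ends at a positive label.

Let $b(f)$ be the number of marked corners of $f$. We claim that
\[
w(f)-\chi(f)\geq b(f)/2.\eqno(**)
\]
Summing $(**)$ and using $(*)$ gives $-\chi(Q)\geq n/4$, so the claim
proves the lemma.

A marked corner is not short, so the two sides adjacent to it have
weight at least $1/2$. No side meets marked corners at both ends.
Hence $w(f)\geq b(f)$. This proves $(**)$ unless $f$ is a disk and
$b(f)\leq1$. Suppose $(**)$ fails for such a disk.

Case 1. $b(f)=0$.

Then $w(f)\leq1/2$, so all sides but at most one have weight $0$.
There are at least two sides by Lemma 2.2(2). Hence every corner is
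short. Following the corners and the sides of weight $0$, we see that
all labels of $f$ lie in $[1,m]$ or all lie in $[-m,-1]$. So every
side is straight, and therefore has weight $0$. Thus $f$ is a plain
disk, a contradiction.

Case 2. $b(f)=1$.

Then $w(f)=1$. The two sides at the marked corner have weight $1/2$,
and all other sides have weight $0$. Let the side after the marked
corner end at the label $y$, and let the side before it start at the
label $y'$. Neither side is straight, so (i) and (ii) give
$-m<y'\leq0\leq y<m$.

If $y>0$, the part of $\partial f$ from $y$ to $y'$ consists of short
corners and straight sides. This forces $y'>0$, which is false. So
$y=0$. The corner starting there is not short, so the next side has
nonzero weight. Hence $f$ has just two sides. A corner starting at $0$
ends at $0$ or $+1$, so $y'=0$. By (i) and (ii), both sides are
boundary edges at $m$. They are parallel in $Q$, and also in $P$
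because $m$ is good. This contradicts Lemma 2.2(3).\qedbox

{\bf The proof of Theorem 1.} \ For (1), take a minimal sphere and
apply Proposition 4.3. For (2), take a minimal disk. Apply Proposition
4.3 if $\Gamma_P$ has a loop, and Lemmas 5.1--5.3 if it has
none.\qedbox

For Theorem 2 we need the following fact; compare [SW, Section 3].

\vskip 2mm
{\bf Lemma 5.4.} \ Let $\beta$ be a separating degenerating slope.
There are an integer $q\geq1$ and an essential surface $Q$ in $M$ with
at least $q$ boundary components of slope $\beta$, such that
$-\chi(Q)\leq q$. If $M(\beta)$ is $\partial$-reducible, the
inequality can be taken to be strict.

{\bf Proof.} \ If $M(\beta)$ is $\partial$-reducible, use a minimal
disk. If it is reducible and $\partial$-irreducible, use a minimal
sphere. In both cases Lemma 2.1 gives the result.

Otherwise $M(\beta)$ is irreducible and $\partial$-irreducible. Among
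all its essential annuli and tori, choose $\hat Q$ meeting the
2-handle in the least number $q$ of disks. Then $q\geq1$, and
$Q=\hat Q\cap M$ is incompressible with $\chi(Q)=-q$. Suppose $Q$ is
$\partial$-compressible along an essential arc $e$. This arc cannot
join two components of $\partial\hat Q$, since $\hat Q$ is essential.
If it joins any other two components of $\partial Q$, or joins a
component of $\partial\hat Q$ to itself, an isotopy of $\hat Q$ lowers
$q$.

So $e$ joins an inner component to itself. As in Lemma 2.1, the
$\partial$-compression gives a surface $\hat Q'$ in $M(\beta)$ with
two new boundary curves, both essential. They cobound an annulus
$C\subset\partial M(\beta)$, and $\hat Q$ is recovered from
$\hat Q'\cup C$ by pushing $C$ inward. We have $\chi(\hat Q')=0$, and
no component is a disk, so all components are incompressible annuli.
They meet the 2-handle in fewer than $q$ disks, so they are
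$\partial$-parallel. Then $\hat Q$ is homotopic, relative to its
boundary, into $\partial M(\beta)$. This is a contradiction.\qedbox

{\bf The proof of Theorem 2.} \ For $Q$ as in Lemma 5.4, Theorem 1
gives
\[
q\,\Delta(\alpha,\beta)\leq\Delta(\alpha,\partial Q)\leq-4\chi(Q)\leq4q .
\]
The second inequality is strict if $M(\alpha)$ is reducible, and the
third is strict if $M(\beta)$ is $\partial$-reducible. Since
$\Delta(\alpha,\beta)$ is even, the bounds 2 and 4 follow.

Finally, suppose $\Delta(\alpha,\beta)=2$. A neighborhood of
$\alpha\cup\beta$ is a four-holed sphere. As both curves separate, its
boundary circles bound four disjoint subsurfaces. None is a disk, by
minimal position. So $g(F)\geq4$.\qedbox

\section{Examples at distance two}

Let $S_0$ be a M\"obius band with core $z$. Cutting along $z$ gives an
annulus $X$. Two points of $z$ give four points $x_1,x_2,x_1',x_2'$,
in this cyclic order, on the new boundary circle, where $x_i$ is
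identified with $x_i'$. In $X$ draw two short arcs starting at $x_1$
and $x_2'$. Draw a third arc from $x_1'$ to $x_2$ which cuts off a
disk containing the two short arcs. These three arcs form an embedded
arc $\kappa\subset\mathrm{int}\,S_0$ crossing $z$ twice. Let $U$ be a
thin disk neighborhood of $\kappa$. Then $z\cap U$ consists of two
parallel arcs $a$ and $a'$.

Let $S$ be either $S_0$, or the Klein bottle obtained by gluing a
second M\"obius band to $S_0$. Let $\pi:J\to S$ be the $I$-bundle with
orientable total space, and let $\tilde S$ be its horizontal boundary.
In $\tilde S$, the curve $z$ is covered by one curve $\tilde z$, and
$U$ is covered by two disks $U_1$ and $U_2$.

Form a closed surface $\Sigma$ from $\tilde S$ as follows. At the four
points above $\partial\kappa$, take connected sums with closed
surfaces of genera $1,1,1$ and $g-3$. Cap each component of
$\partial\tilde S$ with a once punctured torus. Put
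\[
Z=\tilde S-\mathrm{int}(U_1\cup U_2)\subset\Sigma,\qquad
\Lambda=\partial Z .
\]
The surface $Z$ is connected and $\chi(Z)=-2$. Each component of
$\Sigma-\mathrm{int}\,Z$ has positive genus and one boundary circle.

Surgery on $\Sigma$ along $\tilde z$ gives one or two closed surfaces,
of genus at least three. Each is the whole boundary of a simple
manifold: by Myers [M], a handlebody of positive genus contains a
properly embedded arc with simple exterior. Let $W$ be the disjoint
union of these simple manifolds. Attach a 1-handle to $W$ along the
two surgery disks $D_+$ and $D_-$. We obtain a manifold $N$ with
$\partial N=\Sigma$, in which $\tilde z$ bounds the cocore disk $D$.
It is irreducible and contains no incompressible torus. Define
\[
J_0=\pi^{-1}(S-\mathrm{int}\,U),\qquad M=N\cup_ZJ_0 .
\]

The curve $\tilde z$ cuts $\Lambda$ into eight arcs. In $\partial W$,
four of them have both ends on $D_+$, and four have both ends on
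$D_-$. Close them up inside $D_\pm$. Of the four curves at either
disk, two enclose one of the connected summands each, and the other
two enclose both of these summands. So all four are essential in
$\partial W$, and the first two are not isotopic. In particular,
$\tilde z$ and $\Lambda$ are in minimal position.

\vskip 2mm
{\bf Lemma 6.1.} \ An essential disk $D'$ in $N$ meets $\Lambda$ in at
least 8 points. If it is not isotopic to $D$, it meets $\Lambda$ in at
least 16 points.

{\bf Proof.} \ Put $\partial D'$ in minimal position with both
$\tilde z$ and $\Lambda$, and remove the circles of $D\cap D'$.
Suppose arcs remain. An outermost disk of $D'$ lies in $W$ and meets
$\Sigma$ in an arc $\omega$ with both ends on, say, $D_+$. Since
$\partial W$ is incompressible, $\omega$ and an arc of $\partial D_+$
bound a disk in $\partial W-\mathrm{int}\,D_+$. By minimal position,
this disk contains $D_-$. An arc of $\partial D'$ leaving $D_-$ cannot
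cross $\omega$, and cannot return to $D_-$ without forming a bigon. So
it ends on $D_+$. Then $\partial D'$ meets $\partial D_+$ more often
than $\partial D_-$, which is impossible.

Thus $D'\subset W$, and it is parallel to a disk
$\Omega\subset\partial W$. This disk contains at least one of $D_\pm$,
and it contains both unless $D'$ is isotopic to $D$. If $\Omega$
contains $D_+$ or $D_-$, each of the four essential curves at that
disk must cross $\partial\Omega$ at least twice.\qedbox

{\bf Lemma 6.2.} \ An incompressible annulus $A$ in $N$ with
$\partial A\cap\Lambda=\emptyset$ is $\partial$-parallel.

{\bf Proof.} \ Suppose not. Keeping $\partial A$ disjoint from
$\Lambda$, put it in minimal position with $\tilde z$, and remove the
circles of $A\cap D$. If some arc of $A\cap D$ is inessential in $A$,
surger $D$ along an outermost disk of $A$. This gives two essential
disks which together meet $\Lambda$ in 8 points, contradicting Lemma
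6.1.

If there are spanning arcs, one of the outermost disks of $D$ meets
$\Lambda$ in at most 4 points. Use it to $\partial$-compress $A$. We
obtain an essential disk which meets $\Lambda$ in at most 8 points and
can be made disjoint from $A$. By Lemma 6.1 it is isotopic to $D$,
contrary to the minimal position of $\partial A$ and $\tilde z$.

So $A\subset W$, and it is parallel to an annulus
$A_0\subset\partial W$. This annulus must contain $D_+$ or $D_-$.
Since $\partial A_0$ misses $\Lambda$, it contains the four curves at
that disk. Two of these are essential and not isotopic, a
contradiction.\qedbox

{\bf Proposition 6.3.} \ $M$ is simple.

{\bf Proof.} \ By Lemma 6.1, $Z$ is incompressible and
$\partial$-incompressible toward $N$, and $N\cap\partial M$ is
incompressible in $N$. The corresponding statements hold in the
$I$-bundle $J_0$. Both pieces are irreducible, so $M$ is irreducible
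and $\partial$-irreducible.

Let $T$ be an essential annulus or torus, isotoped so that $|T\cap Z|$
is minimal. The components of $T\cap Z$ are essential in both
surfaces. Suppose first that $T\cap Z=\emptyset$. Neither piece
contains an incompressible torus, so $T$ is an annulus. If
$T\subset J_0$, it is parallel into the vertical boundary, because the
base has negative Euler characteristic. If $T\subset N$, Lemma 6.2
makes it parallel to an annulus in $\Sigma$. This annulus cannot
contain $Z$, so it lies in $\partial M$. In both cases $T$ is
inessential.

Otherwise some component $T_1$ of $T\cap N$ meets $Z$. If $T_1$ is an
annulus, it is parallel to an annulus in $\Sigma$ by Lemma 6.2. The
latter lies in $Z$ or is cut in two by one circle of $\Lambda$. In
either case an isotopy lowers $|T\cap Z|$.

If $T_1$ is a rectangle, it meets $\Lambda$ in four points. By Lemma
6.1 it is parallel to a disk in $\Sigma$, which $\Lambda$ cuts into
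three parts. The middle part lies in $Z$, since the arcs $T_1\cap Z$
are essential in $Z$. Again an isotopy lowers $|T\cap Z|$.\qedbox

{\bf The proof of Theorem 3.} \ One component $F$ of $\partial M$ is
the sphere $\partial\pi^{-1}(U)$ with the four connected summands
added. It has genus $g$. Let $\alpha=\partial\pi^{-1}(a)$, and let
$\beta$ be the core of the annulus $\pi^{-1}(\partial U)$. Both curves
separate $F$, and they meet twice. Each of the four complementary
regions contains a summand, so $\Delta(\alpha,\beta)=2$.

The disk $D$ and the M\"obius band $\pi^{-1}(z)$ have the common
boundary $\tilde z$, and form a projective plane. Removing the disks
$\pi^{-1}(a)$ and $\pi^{-1}(a')$ leaves a properly embedded surface in
$M$ with two boundary curves of slope $\alpha$. So $M(\alpha)$
contains a projective plane. As it has nonempty boundary, it is
reducible.

The zero section of $J_0$ is capped off along $\beta$ to a copy of $S$
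in $M(\beta)$. Let $T$ be the frontier of its regular neighborhood.

If $S$ is the M\"obius band, then $\partial S$ is an essential
separating curve on a boundary component of genus two. Since
$M(\alpha)$ is reducible and $\Delta(\alpha,\beta)>0$, the manifold
$M(\beta)$ is $\partial$-irreducible by [SW, Corollary 4.4]. So the
annulus $T$ is incompressible. It is not $\partial$-parallel, since it
winds twice around the solid torus which it cuts off.

If $S$ is the Klein bottle, a compression of the torus $T$ would give
a sphere separating $S$ from $\partial M(\beta)$. But $M(\beta)$ is
irreducible by [G, Theorem 1.1], again because $M(\alpha)$ is
reducible and $\Delta(\alpha,\beta)>0$. So $T$ is incompressible. It
is not $\partial$-parallel, since no component of $\partial M(\beta)$
is a torus.\qedbox

\end{document}
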